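\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\veps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\tr}{Tr}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[Interlacing and Clock Behavior]
{Zeros of Orthogonal Polynomials:\\ Interlacing and Clock Behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Last and Simon that
the zeros of orthogonal polynomials have uniform clock behavior when the
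Jacobi parameters are of bounded variation and tend to the free ones.
Interlacing takes the place of their a priori bounds on spacings, and a scalar
recursion takes the place of transfer matrix asymptotics. The same argument
handles periodic limits.
\end{abstract}

\maketitle

\section{Introduction} \label{s1}

This paper is about the distance between neighboring zeros of orthogonal
polynomials on the real line (OPRL). Given Jacobi parameters $a_n>0$,
$b_n\in\bbR$, $n=1,2,\dots$, the monic OPRL are determined by $P_0=1$,
$P_1=x-b_1$, and
\begin{equation} \label{1.1}
P_{n+1}(x)=(x-b_{n+1})P_n(x)-a_n^2P_{n-1}(x)
\end{equation}
The zeros of $P_n$ are real. Write $\nu_n$ for their counting measure divided
by $n$. The weak limit of $\nu_n$, if there is one, is the {\it density of
states}.

\begin{definition}
Let $I$ be a compact interval on which the density of states has a continuous,
strictly positive density $\rho$. The zeros have {\it uniform clock
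behavior\/} on $I$ if
\begin{equation} \label{1.2}
\lim_{n\to\infty}\,
\sup_{\substack{E<E' \text{ successive}\\ \text{zeros of $P_n$ in $I$}}}\,
\biggl| n(E'-E)-\frac{1}{\rho(E)}\biggr|=0
\end{equation}
\end{definition}

Results of this kind under hypotheses on the measure of orthogonality begin
with Erd\H{o}s-Tur\'an \cite{ET}. Under hypotheses on the Jacobi parameters,
Simon \cite{S1} treated the case $\sum n(\abs{a_n-1}+\abs{b_n})<\infty$. Our
aim is a simple proof of the much stronger main result of Last-Simon
\cite[Theorem~1.4]{LS}:

\begin{theorem}[\cite{LS}] \label{T1.1}
Let $a_n\to1$, $b_n\to0$, and
\begin{equation} \label{1.3}
\sum_{n=1}^\infty\,(\abs{a_{n+1}-a_n}+\abs{b_{n+1}-b_n})<\infty
\end{equation}
Then the density of states is $\rho(x)\,dx$ on $(-2,2)$, where
\begin{equation} \label{1.4}
\rho(x)=\frac{1}{\pi\sqrt{4-x^2}}
\end{equation}
and the zeros have uniform clock behavior on $[-2+\veps,2-\veps]$ for every
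$\veps\in(0,2)$.
\end{theorem}

The difficulty identified in \cite{LS} is that a uniform approximation of
$P_n$ by a sine wave does not prevent several zeros of $P_n$ from gathering at
one zero of the sine. Last and Simon exclude this by an a priori lower bound
on spacings, proved by variation of parameters. They combine the bound with a
strong form of Kooman's theorem \cite{Koo} on products of matrices, which
supplies bounded transfer matrices and a Jost-type solution.

Later approaches go through the Christoffel-Darboux (CD) kernel. By
M\'at\'e-Nevai \cite{MN}, the measure in Theorem~\ref{T1.1} has a continuous
positive weight on $(-2,2)$. Lubinsky's universality theorem \cite{Lub}, which
rests on asymptotics of Christoffel functions, then gives a sine kernel limit,
and Levin-Lubinsky \cite{LL} deduce the spacing from that limit. See Totik
\cite{Tot} for general supports, \'Swiderski-Trojan \cite{ST} for kernel
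asymptotics derived from the recursion, and Eichinger-Luki\'c-Simanek
\cite{ELS} for a local criterion proved with canonical systems. These methods
reach far beyond Theorem~\ref{T1.1}, but they require control of the measure
and of the kernel, both on and off the diagonal.

Our point is that Theorem~\ref{T1.1} needs none of this. For any nonreal
function $w_n(x)$, the curve
\begin{equation} \label{1.5}
Z_n(x)=P_{n+1}(x)-w_n(x)P_n(x)
\end{equation}
meets the real axis precisely at the zeros of $P_n$. By interlacing, it does
so alternately to the left and to the right of the origin. So between
successive zeros, a continuous argument of $Z_n$ changes by {\it exactly\/}
$\pm\pi$, whether or not it is monotone. This excludes clusters with no
estimate at all. If $w_n$ is a characteristic root of \eqref{1.1}, the
argument of $Z_n$ is an explicit sum plus a uniformly convergent series, and
the mean value theorem completes the proof.

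Both ingredients are old. The combination \eqref{1.5} with a characteristic
root, and the first-order recursion it obeys, go back to M\'at\'e-Nevai-Totik
\cite{MNT}; for periodic limits, see Geronimo-Van Assche \cite{GVA}. Counting
zeros by a phase is the Sturm-Pr\"ufer method. It is used to prove clock
behavior in random models by Killip-Stoiciu \cite{KS} and Kotani-Nakano
\cite{KN}. In \cite[Section~6]{LS}, the angle with tangent $p_n/p_{n-1}$ (the
ratio of orthonormal polynomials) is used to bound spacings above and below.
What we add is the observation that the phase of \eqref{1.5} both counts zeros
exactly and has computable asymptotics, so that the error term need be neither
differentiated nor offset by a separate bound on spacings.

The argument also gives the periodic version, \cite[Theorem~3.6]{LS}:

\begin{theorem}[\cite{LS}] \label{T1.2}
Let $a_n^{(0)},b_n^{(0)}$ be Jacobi parameters of period $p$ with discriminant
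$\Delta$. Suppose $\abs{a_n-a_n^{(0)}}+\abs{b_n-b_n^{(0)}}\to0$ and
\begin{equation} \label{1.6}
\sum_{n=1}^\infty\,(\abs{a_{n+p}-a_n}+\abs{b_{n+p}-b_n})<\infty
\end{equation}
Then the density of states is $\rho(x)\,dx$ on
$\Omega=\{x\in\bbR\mid\abs{\Delta(x)}<2\}$, where
\begin{equation} \label{1.7}
\rho(x)=\frac{\abs{\Delta'(x)}}{p\pi\sqrt{4-\Delta(x)^2}}
\end{equation}
and the zeros have uniform clock behavior on every compact interval in
$\Omega$.
\end{theorem}

\begin{remarks}
1. Theorem~\ref{T1.1} contains the case
$\sum(\abs{a_n-1}+\abs{b_n})<\infty$, which is \cite[Theorem~1.3]{LS}. Since
any period $p$ is allowed, Theorem~\ref{T1.2} contains
\cite[Corollary~3.7]{LS}.

2. The a priori bounds of \cite{LS} have other uses there, notably for ergodic
Jacobi matrices. We do not consider those results.
\end{remarks}

In Section~\ref{s2}, we turn interlacing into a criterion for clock behavior.
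In Section~\ref{s3}, we check the criterion and so prove Theorem~\ref{T1.1}.
These two sections use only \eqref{1.1} and calculus. In Section~\ref{s4}, we
prove Theorem~\ref{T1.2}.

\section{Clock Behavior via Interlacing} \label{s2}

We use the classical interlacing property in the following form.

\begin{lemma}[known] \label{L2.1}
$P_{n+1}$ is nonzero at each zero of $P_n$ and has opposite signs at
successive zeros of $P_n$.
\end{lemma}

\begin{proof}
Let $W_n=P_{n+1}'P_n-P_{n+1}P_n'$. By \eqref{1.1}, $W_0=1$ and
$W_n=P_n^2+a_n^2W_{n-1}$, so $W_n>0$ on $\bbR$. Hence $P_{n+1}P_n'<0$ at each
zero of $P_n$. In particular, these zeros are simple, so $P_n'$ alternates in
sign along them, and then so does $P_{n+1}$.
\end{proof}

Below, $\|\cdot\|$ is the supremum norm on the interval $I$.

\begin{theorem} \label{T2.2}
Let $\rho$ be continuous and strictly positive on a compact interval $I$.
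Suppose that for all large $n$ there are functions
$w_n\colon I\to\bbC\setminus\bbR$ and $\Theta_n,h_n\colon I\to\bbR$ with
\begin{equation} \label{2.1}
Z_n\equiv P_{n+1}-w_nP_n=\abs{Z_n}\,e^{i(\Theta_n+h_n)}
\end{equation}
where
\begin{enumerate}
\item[{\rm(i)}] $\Theta_n$ is $C^1$ and $n^{-1}\abs{\Theta_n'}\to\pi\rho$
uniformly on $I$;
\item[{\rm(ii)}] the $h_n$ are uniformly bounded and equicontinuous on $I$.
\end{enumerate}
Then \eqref{1.2} holds, and $\nu_n(I)\to\int_I\rho(x)\,dx$.
\end{theorem}

\begin{proof}
Put $\varphi_n=\Theta_n+h_n$. We have $\Ima Z_n=-(\Ima w_n)P_n$, and
$Z_n=P_{n+1}\neq0$ at the zeros of $P_n$. So $Z_n$ never vanishes, and
$P_n(x)=0$ if and only if $\varphi_n(x)\in\pi\bbZ$.

Let $E<E'$ be points of $I$ with no zero of $P_n$ strictly between them. On
$(E,E')$, the continuous function $\varphi_n$ avoids $\pi\bbZ$, so
\begin{equation} \label{2.2}
\abs{\varphi_n(E')-\varphi_n(E)}\leq\pi
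\end{equation}
By (i) and the mean value theorem, for some $\xi\in(E,E')$,
\begin{equation} \label{2.3}
\abs{\Theta_n(E')-\Theta_n(E)}=n(E'-E)\,[\pi\rho(\xi)+o(1)]
\end{equation}
Here and below, $o(1)$ is uniform in $E,E'$. The left side is at most
$\pi+2\|h_n\|$ and $\min_I\rho>0$, so for some $C$ and all large $n$,
\begin{equation} \label{2.4}
E'-E\leq C/n
\end{equation}

Now let $E,E'$ be successive zeros. By Lemma~\ref{L2.1}, $Z_n(E)$ and
$Z_n(E')$ are real numbers of opposite sign. Thus
$\varphi_n(E')-\varphi_n(E)$ is an odd multiple of $\pi$, and {\it equality
holds in\/} \eqref{2.2}. By \eqref{2.4} and (ii), $h_n(E')-h_n(E)=o(1)$, and
likewise $\rho(\xi)=\rho(E)+o(1)$. So \eqref{2.3} becomes
\begin{equation} \label{2.5}
n(E'-E)\rho(E)=1+o(1)
\end{equation}
which is \eqref{1.2}.

Finally, divide \eqref{2.5} by $n$ and sum over all pairs of successive zeros
in $I$. The right sides add up to $\nu_n(I)+o(1)$. By \eqref{2.4}, the zeros
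cut $I$ into pieces of length at most $C/n$, the two end pieces included. So
the sum of the left sides tends to the Riemann integral $\int_I\rho(x)\,dx$.
\end{proof}

\section{Bounded Variation Perturbations of Free OPRL} \label{s3}

\begin{proof}[Proof of Theorem~\ref{T1.1}]
Let $I=[-2+\veps,2-\veps]$. Pick $N$ so that $\abs{a_n-1}$ and $\abs{b_{n+1}}$
are at most $\veps/4$ for $n\geq N$. For such $n$ and $x\in I$, define
$\theta_n(x)\in(0,\pi)$ and $w_n(x)$ by
\begin{equation} \label{3.1}
x-b_{n+1}=2a_n\cos\theta_n \qquad w_n=a_ne^{-i\theta_n}
\end{equation}
On the compact box $\abs{a-1}\leq\veps/4$, $\abs{b}\leq\veps/4$, $x\in I$, we
have $\abs{x-b}<2a$. Thus $w_n$ is the value at $(a_n,b_{n+1},x)$ of a fixed
function that is smooth, hence Lipschitz, and nonreal on this box. With
\eqref{1.3}, this gives a constant $c>0$ so that
\begin{equation} \label{3.2}
\abs{\Ima w_n}\geq c \qquad\qquad \sum_{n>N}\|w_n-w_{n-1}\|<\infty
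\end{equation}

Let $Z_n=P_{n+1}-w_nP_n$. It has no zeros on $I$ by Lemma~\ref{L2.1}, and
taking imaginary parts shows $c\abs{P_n}\leq\abs{Z_n}$. By \eqref{3.1}, the
recursion \eqref{1.1} reads
$P_{n+1}=(w_n+\bar w_n)P_n-w_n\bar w_nP_{n-1}$. So for $n>N$,
\begin{equation} \label{3.3}
Z_n=\bar w_n(P_n-w_nP_{n-1})=a_ne^{i\theta_n}(1+r_n)Z_{n-1}
\end{equation}
where
\begin{equation} \label{3.4}
r_n=(w_{n-1}-w_n)\,\frac{P_{n-1}}{Z_{n-1}} \qquad\qquad
\|r_n\|\leq c^{-1}\|w_n-w_{n-1}\|
\end{equation}
By \eqref{3.2}, $\sum\|r_n\|<\infty$. Increase $N$ so that
$\|r_n\|\leq\frac12$ for $n>N$, and let $h_N$ be a continuous argument of
$Z_N$ on $I$. Iterating \eqref{3.3} gives \eqref{2.1} with
\begin{equation} \label{3.5}
\Theta_n=\sum_{k=N+1}^n\theta_k \qquad\qquad
h_n=h_N+\sum_{k=N+1}^n\Arg(1+r_k)
\end{equation}
where $\Arg$ is the principal value.

Since $\abs{\Arg(1+r)}\leq2\abs{r}$ for $\abs{r}\leq\frac12$, the continuous
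functions $h_n$ converge uniformly, which implies (ii) of Theorem~\ref{T2.2}.
Moreover,
\begin{equation} \label{3.6}
-\theta_k'(x)=\frac{1}{\sqrt{4a_k^2-(x-b_{k+1})^2}}\to\frac{1}{\sqrt{4-x^2}}
=\pi\rho(x)
\end{equation}
uniformly on $I$, and averaging over $k$ gives (i). This proves \eqref{1.2}.

The hypotheses of Theorem~\ref{T2.2} pass to subintervals, so also
$\nu_n(K)\to\int_K\rho\,dx$ for every compact interval $K\subset(-2,2)$. As
$\nu_n$ and $\rho\,dx$ both have total mass $1$, $\nu_n\to\rho\,dx$ weakly.
\end{proof}

\begin{remark}
If $a_n\equiv1$, $b_n\equiv0$, and $x=2\cos\theta$, then $r_n=0$ and
$Z_n=e^{i(n+1)\theta}$.
\end{remark}

\section{Bounded Variation Perturbations of Periodic OPRL} \label{s4}

For a periodic limit, we advance $p$ steps at a time. For $n\geq p$, let
\begin{equation} \label{4.1}
A_k=\begin{pmatrix} x-b_{k+1} & -a_k^2\\ 1&0\end{pmatrix} \qquad
M_n=A_n\cdots A_{n-p+1} \qquad d_n=a_n\cdots a_{n-p+1}
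\end{equation}
Then $\det M_n=d_n^2$ and, by \eqref{1.1},
\begin{equation} \label{4.2}
\binom{P_{n+1}}{P_n}=M_n\binom{P_{n-p+1}}{P_{n-p}}
\end{equation}
The discriminant $\Delta$ is $d_n^{-1}\tr M_n$ computed with the periodic
parameters; by cyclicity of the trace, it does not depend on $n$. We take one
standard fact from Floquet theory (see \cite[Section~5.4]{SzD}): $\Omega$
consists of $p$ disjoint open intervals, the interiors of the bands, on each
of which $\Delta'\neq0$ and $\Delta$ takes every value in $(-2,2)$. In
particular, \eqref{1.7} is strictly positive on $\Omega$ and has integral $1$.

\begin{proof}[Proof of Theorem~\ref{T1.2}]
Regard $M_n$ and $d_n$ as fixed polynomial functions $M=(m_{jk})$ and $d$ of
$(s,x)$, evaluated at $s=s_n\equiv(a_k,b_{k+1})_{k=n-p+1}^n$. On the open set
$U$ where $\abs{\tr M}<2d$, define $\theta\in(0,\pi)$ by
$\tr M=2d\cos\theta$. The eigenvalues $de^{\pm i\theta}$ of the real matrix
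$M$ are nonreal, so $m_{21}\neq0$. Hence a left eigenvector for $de^{i\theta}$
has nonzero first entry, and normalizing it gives
\begin{equation} \label{4.3}
(1,-w)M=de^{i\theta}(1,-w) \qquad\qquad
w=\frac{m_{11}-de^{i\theta}}{m_{21}}
\end{equation}
Both $\theta$ and $w$ are smooth on $U$, and $w$ is nonreal.

Fix a compact interval $I\subset\Omega$, and let $n$ run through one residue
class mod $p$. Then $s_n$ has a limit $s_\infty$, with
$d^{-1}\tr M=\Delta(x)$ at $(s_\infty,x)$. So $B\times I\subset U$ for some
closed ball $B$ about $s_\infty$. Pick $N$ in the class so that $s_n\in B$ for
$n\geq N$, and put $\theta_n=\theta(s_n,\cdot)$, $w_n=w(s_n,\cdot)$.
Smoothness on the compact convex set $B\times I$ and \eqref{1.6} give
\begin{equation} \label{4.4}
\abs{\Ima w_n}\geq c>0 \qquad \sum_{n>N}\|w_n-w_{n-p}\|<\infty \qquad
\theta_n'\to\frac{-\Delta'}{\sqrt{4-\Delta^2}}
\end{equation}
with uniform convergence on $I$.

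Let $Z_n=P_{n+1}-w_nP_n$. As before, $Z_n\neq0$ and
$c\abs{P_n}\leq\abs{Z_n}$. Multiplying \eqref{4.2} on the left by $(1,-w_n)$
yields
\begin{equation} \label{4.5}
Z_n=d_ne^{i\theta_n}(1+r_n)Z_{n-p} \qquad\qquad
r_n=(w_{n-p}-w_n)\,\frac{P_{n-p}}{Z_{n-p}}
\end{equation}
so $\sum\|r_n\|<\infty$. After increasing $N$ to make $\|r_n\|\leq\frac12$, we
obtain \eqref{2.1} and \eqref{3.5}, with the sums restricted to $k\equiv n$
mod $p$. There are $n/p+O(1)$ terms, so \eqref{4.4} gives
$n^{-1}\abs{\Theta_n'}\to\pi\rho$ uniformly, with $\rho$ as in \eqref{1.7}.
This limit is the same for every residue class. The $h_n$ form $p$ uniformly
convergent sequences, so they are uniformly bounded and equicontinuous.

Theorem~\ref{T2.2} now gives \eqref{1.2} and $\nu_n(I)\to\int_I\rho\,dx$.
Since $I$ is arbitrary and $\int_\Omega\rho\,dx=1$, the density of states is
$\rho\,dx$.
\end{proof}

\end{document}
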